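\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\x}{\boldsymbol x}
\newcommand{\z}{\boldsymbol z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The asymptotic volume of the set of\\ unital quantum channels}
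\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unital quantum channel is a completely positive map on $n\times n$ matrices that preserves both the trace and the identity. These maps form a convex body, the quantum analogue of the Birkhoff polytope. We determine its volume up to a factor $1+O(n^{-2})$. This follows from an asymptotic formula for the joint density of the marginals of a random quantum state at the maximally mixed point. The formula covers pure states of three or more parties, and bipartite states whose rank grows arbitrarily slowly. It also gives the leading coefficient of the Hilbert function of the invariants of $n\times n\times n$ tensors. The proof sums the corrections to the Gaussian approximation by a complex change of variables.
\end{abstract}

\section{Introduction}

Let $\Herm_N$ be the real space of Hermitian $N\times N$ matrices. All volumes and densities refer to the inner product $\tr(XY)$. A \emph{unital quantum channel} of order $n$ is a completely positive map on $n\times n$ matrices that preserves the trace and the identity. Passing to Choi matrices identifies the set of such channels with
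\[
 \cB_n:=\{X\in\Herm_{n^2}: X\succeq0,\ \tr_1X=\tr_2X=I\},
\]
where $\tr_1,\tr_2$ are the partial traces on $\C^n\otimes\C^n$. This is a convex body of dimension $(n^2-1)^2$.

The diagonal matrices in $\cB_n$ form the Birkhoff polytope of doubly stochastic matrices. Canfield and McKay~\cite{CM} proved that the volume of this polytope is
\[
 (2\pi)^{-n+1/2}\,n^{-(n-1)^2}\exp\bigl(n^2+\tfrac13+o(1)\bigr).
\]
Barvinok and Hartigan~\cite{BH} developed a general approach to such problems, in which a volume is written as the density of a random vector at its mean and compared with a Gaussian density.

Less is known in the quantum case. \.Zyczkowski and Sommers~\cite{ZS} found the volume of the set of all states, where only the total trace is fixed. Szarek, Werner and \.Zyczkowski~\cite{SWZ} found the asymptotic volume radius of the set of all channels, where one partial trace is fixed. A single partial trace can be normalised by an explicit congruence; see Kukulski et al.~\cite{KNPPZ}. There is no such explicit normalisation for two. Lovas and Andai~\cite{LA} treated the volume of unital channels for $n=2$ by direct integration, and noted that their approach leads to integrals over the Birkhoff polytope. We are not aware of an earlier asymptotic formula for $\vol(\cB_n)$.

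The underlying object is the joint distribution of the marginals of a random state. Christandl, Doran, Kousidis and Walter~\cite{CDKW} showed how to compute it exactly in given dimensions, and related it to the growth of Kronecker coefficients. Baldoni, Vergne and Walter~\cite{BVW} gave an algorithm for dilated Kronecker coefficients with a given number of rows. Here we let the dimension grow, and find the density at the centre of the distribution up to a factor $1+o(1)$.

\subsection{Main results}

We write $\zeta$ for the Riemann zeta function.

\begin{thm}\label{T:volume}
As $n\to\infty$,
\[
 \vol(\cB_n)=\biggl(\frac{\sqrt{2\pi}}{n^2}\biggr)^{(n^2-1)^2}n^{-1/6}
 \exp\Bigl(\frac{n^4}{4}+\frac16+\zeta'(-1)+O(n^{-2})\Bigr).
\]
\end{thm}

To state the general result, fix an integer $q\ge2$, the number of parties. Let $\cE\subseteq\Herm_{n^q}$ consist of the operators
\begin{equation}\label{onebody}
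 X=\sum_{s=1}^q I^{\otimes(s-1)}\otimes A_s\otimes I^{\otimes(q-s)},
 \qquad A_1,\ldots,A_q\in\Herm_n.
\end{equation}
Its dimension is $D:=q(n^2-1)+1$. Let $\varPi$ be the orthogonal projection onto $\cE$. Knowing $\varPi W$ is the same as knowing the $q$ one-party marginals of $W$.

Let $Z$ be an $n^q\times m$ matrix of independent standard complex Gaussian variables, and put $W:=ZZ^*$. Then $W/\tr W$ is the usual random state with an environment of dimension $m$; it is a uniformly random pure state if $m=1$. The vector $\varPi W$ has mean $mI$ and covariance $m$ times the identity of $\cE$. Let $p$ be its density, and define
\[
 R_q(n,m):=(2\pi m)^{D/2}\,p(mI),\qquad M:=mn^{q-2}.
\]
Thus $R_q(n,m)$ is the ratio of the density at the mean to its Gaussian approximation.

\begin{thm}\label{T:main}
For each $q\ge2$ there are a constant $M_0$ and a real power series
\begin{equation}\label{series}
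 F_q(t)=\frac{q(3q-5)}{12}\,t-\frac{q(10q^2-36q+27)}{24}\,t^2+\cdots,
\end{equation}
convergent for $|t|\le1/M_0$, with the following property. If $M\ge M_0$, then $\varPi W$ has a continuous density, and, uniformly over all such $n$ and $m$,
\[
 R_q(n,m)=\bigl(1+O(M^{-1}+e^{-n})\bigr)\exp\bigl(n^2F_q(1/M)\bigr).
\]
\end{thm}

For $q\ge3$ this is an asymptotic formula as $n\to\infty$, for every $m\ge1$. For $q=2$ it is one whenever $n,m\to\infty$, with no relation between their rates. For $q=2$ and large fixed $m$ it determines $R_2(n,m)$ only within a bounded factor, and it says nothing about $m<M_0$. All coefficients of $F_q$ can be computed by the recurrence in Section~\ref{S:coefficients}.

Let $\Kr(n,k)$ be the Kronecker coefficient of three copies of the partition with $n$ parts equal to $k$. It is the dimension of the space of $SL_n^3$-invariant homogeneous polynomials of degree $kn$ on $\C^n\otimes\C^n\otimes\C^n$.

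\begin{cor}\label{C:kron}
For all sufficiently large $n$, the limit below exists, and
\[
 \lim_{k\to\infty}\frac{\Kr(n,k)}{(k/n^2)^{n^3-3n^2+2}}
 =\frac{2\pi}{n^{3n^2/2-11/4}}
 \exp\Bigl(n^3-\frac{9n^2}4+n-\frac98+3\zeta'(-1)+O(n^{-1})\Bigr).
\]
\end{cor}

\subsection{Overview of the paper}

Put $\eps:=M^{-1/2}$ and
\[
 V(u):=M\bigl(\log(1-i\eps u)+i\eps u\bigr),
\]
using the principal branch. Since $\E\,e^{i\tr(XW)}=\det(I-iX)^{-m}$, Fourier inversion and a rescaling by $\eps$ give
\begin{equation}\label{fourier}
 R_q(n,m)=\frac{\int_\cE\exp\bigl(-n^{2-q}\tr V(X)\bigr)\,dX}
 {\int_\cE\exp\bigl(-n^{2-q}\tr X^2/2\bigr)\,dX},
\end{equation}
provided that the numerator converges absolutely.

In terms of the eigenvalues of $A_1,\ldots,A_q$, the numerator is the partition function of $q$ interacting log-gases. Expansions for log-gases with real mean-field interactions were obtained by Borot, Guionnet and Kozlowski~\cite{BGK}. Our interaction is complex, and the variance of its phase has order $n^2/M$, so the integral involves heavy cancellation. We move every eigenvalue onto a complex contour on which this cancellation disappears. The construction adapts the changes of variables that Shcherbina~\cite{Sh} and Bekerman, Figalli and Guionnet~\cite{BFG} introduced for real potentials.

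A second difficulty is that $X$ is unchanged if we add $t_sI$ to each $A_s$, where $\sum t_s=0$. Such a degeneracy is commonly removed by a Gaussian weight in linear coordinates; see Isaev and McKay~\cite[Lemma~4.6]{IM}. However, $\re V$ grows only logarithmically, so one distant eigenvalue could cheaply offset a shift of all the others. We therefore use nonlinear coordinates.

Section~\ref{S:integral} sets up the eigenvalue integral and bounds its integrand. Section~\ref{S:change} constructs the change of variables and the series $F_q$. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}, and Theorem~\ref{T:volume} and Corollary~\ref{C:kron} are deduced in Section~\ref{S:applications}.

Throughout, $c$ and $C$ are positive constants whose values may change between occurrences. These and all implied constants depend only on $q$. We always assume that $M$ exceeds a sufficiently large constant.

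\section{The eigenvalue integral}\label{S:integral}

\subsection{Removing the degeneracy}

For an array $\x=(x_{s,j})\in\C^{q\times n}$ and a function $h$, let
\[
 \av{h}_{\x}:=n^{-q}\sum_{j_1,\ldots,j_q}h(x_{1,j_1}+\cdots+x_{q,j_q}),
 \qquad
 \varDelta(\x):=\prod_{s=1}^q\prod_{j<l}(x_{s,j}-x_{s,l})^2.
\]
If row $s$ lists the eigenvalues of $A_s$, then $n^{2-q}\tr h(X)=n^2\av h_{\x}$. Define
\[
 \phi(x):=\eps^{-1}\arsinh(\eps x),\qquad G_s(\x):=\sum_j\phi(x_{s,j}),
\]
and
\[
 \varGamma(\x):=\frac1{2q}\sum_{s<s'}\bigl(G_s(\x)-G_{s'}(\x)\bigr)^2,\qquad
 \varLambda(\x):=\frac1q\sum_s\prod_{s'\ne s}\Bigl(\frac1n\sum_j\phi'(x_{s',j})\Bigr).
\]
Let $\cT:=\{t\in\R^q:\sum t_s=0\}$.

\begin{lemma}\label{L:lift}
There is $b=b(n,q)>0$ such that, for continuous $h:\R\to\C$,
\[
 \int_\cE e^{-n^{2-q}\tr h(X)}\,dX
 =b\int_{\R^{q\times n}}\varLambda(\x)\varDelta(\x)\,
 e^{-n^2\av h_{\x}-\varGamma(\x)}\,d\x
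\]
whenever either side converges absolutely. The identity also holds, with the same $b$, if $\phi$ is replaced by the identity function.
\end{lemma}

\begin{proof}
For real $\x$ and $t\in\cT$, let $\x+t$ be obtained by adding $t_s$ to every entry of row $s$. Let $v(t)$ be the orthogonal projection of $(G_s(\x+t))_s$ onto $\cT$. As $\phi'>0$ and $\phi(\R)=\R$, the map $v$ is the gradient of a superlinear function on $\cT$ with positive-definite Hessian. Hence it is a diffeomorphism of $\cT$.

The compression of $\operatorname{diag}(d_1,\ldots,d_q)$ to $\cT$ has determinant $q^{-1}\sum_s\prod_{s'\ne s}d_{s'}$, so the Jacobian of $v$ is $n^{q-1}\varLambda(\x+t)$. Also $\varGamma(\x+t)=|v(t)|^2/2$. Therefore
\[
 \int_\cT\varLambda(\x+t)\,e^{-\varGamma(\x+t)}\,dt=(2\pi)^{(q-1)/2}n^{1-q}
\]
for either choice of $\phi$. The kernel of the map $(A_s)\mapsto X$ in \eqref{onebody} is $\{(t_sI):t\in\cT\}$. Apply Fubini's theorem along this kernel, and then Weyl's integration formula to each $A_s$.
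\end{proof}

Let $\varGamma_0$ be the version of $\varGamma$ with $\phi(x)=x$, and put
\[
 \cW(\x):=\varDelta(\x)\,e^{-n^2\av V_{\x}-\varGamma(\x)},\qquad
 \cW_0(\x):=\varDelta(\x)\,e^{-n^2\av{u^2/2}_{\x}-\varGamma_0(\x)}.
\]
Subject to absolute convergence, which is proved in Lemma~\ref{L:crude}, equation \eqref{fourier} becomes
\begin{equation}\label{ratio}
 R_q(n,m)=\cI/\cI_0,\qquad
 \cI:=\int_{\R^{q\times n}}\varLambda\,\cW\,d\x,\qquad
 \cI_0:=\int_{\R^{q\times n}}\cW_0\,d\x.
\end{equation}
Expanding the squares shows that
\begin{equation}\label{W0}
 \cW_0(\x)=\varDelta(\x)\exp\biggl(-\frac n2\sum_{s,j}x_{s,j}^2
 -\frac{q-1}{2q}\Bigl(\sum_{s,j}x_{s,j}\Bigr)^2\biggr).
\end{equation}

\subsection{Bounds on the integrand}

For real arguments, define
\[
 \varPsi(x):=\re V(x)=\frac M2\log(1+\eps^2x^2),\qquad
 \chi(y):=M\log\cosh(\eps y).
\]
Then $\varPsi=\chi\circ\phi$. Both functions are even, increasing on $[0,\infty)$ and at most half the square of their argument, and $\chi$ is convex.

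\begin{lemma}\label{L:elementary}
The following hold for real $x,y$.
\begin{itemize}\itemsep=0pt
\item[(a)] Each of $d=\varPsi$ and $d=\chi$ satisfies
\begin{equation}\label{doubling}
 d(x+y)\le2d(x)+2d(y).
\end{equation}
\item[(b)] $|\phi(x)-\phi(y)|\le2|\phi(x-y)|$.
\item[(c)] If $\eta>0$ and $M\ge9/\eta^2$, then $\log(1+|x|)\le|\phi(x)|\le\eta\varPsi(x)+3/\eta$.
\item[(d)] If $z\in\C$ and $|z-x|\le1$, then $|\phi'(z)|\le2$ and
\[
 \tfrac12\varPsi(x)-6\le\re V(z)\le2\varPsi(x)+6.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $\varPsi$, part (a) follows from $1+(a+b)^2\le(1+a^2)^2(1+b^2)^2$. For $\chi$, it follows from convexity and $\cosh2a\le\cosh^4a$. Part (b) holds since $\phi'$ is positive, even, and decreasing on $[0,\infty)$.

For (c), we have $\log(1+|x|)\le\arsinh|x|\le|\phi(x)|$. Moreover $\log\cosh a\ge\frac13\min\{a^2,|a|\}$, so $\varPsi\ge\frac13|\phi|\min\{|\phi|,\sqrt M\}$. This is at least $|\phi|/\eta$ when $|\phi|\ge3/\eta$.

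For (d), note that $|1\pm i\eps z|\ge\frac12|1\pm i\eps x|\ge\frac12$. This bounds $\phi'(z)=(1+\eps^2z^2)^{-1/2}$. Since $x^2/(1+\eps^2x^2)\le2\varPsi(x)$, it also gives
\[
 |V'(z)|=\frac{|z|}{|1-i\eps z|}\le2+2\sqrt{2\varPsi(x)}\le\tfrac12\varPsi(x)+6.
\]
Now integrate along the segment from $x$ to $z$.
\end{proof}

For real $\x$, let
\[
 H(\x):=\frac1n\sum_{s,j}\varPsi(x_{s,j}).
\]

\begin{lemma}\label{L:centre}
Let $\x\in\R^{q\times n}$.
\begin{itemize}\itemsep=0pt
\item[(a)] If $d\ge0$ is even and satisfies \eqref{doubling}, then there is $t\in\cT$ with
\[
 \frac1n\sum_{s,j}d(x_{s,j}-t_s)\le C\av d_{\x}.
\]
\item[(b)] $H(\x)\le C\bigl(\av\varPsi_{\x}+n^{-2}\varGamma(\x)\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_s,X_s'$ be uniformly random entries of row $s$, all independent. Then $X_s-X'_s$ is a difference of two variables distributed as $X_1+\cdots+X_q$. Hence $\E\,d(X_s-X_s')\le4\av d_{\x}$, and some value $t'_s$ of $X'_s$ has $\E\,d(X_s-t'_s)\le4\av d_{\x}$. Writing $\sum t'_s=\sum X_s-\sum(X_s-t'_s)$, we get $d(\sum t'_s)\le C\av d_{\x}$. Subtracting $\sum t'_s$ from $t'_1$ gives the vector required in (a).

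For (b), take $t$ from (a) with $d=\varPsi$. Jensen's inequality and Lemma~\ref{L:elementary}(a,b) give
\[
 \chi\bigl(G_s/n-\phi(t_s)\bigr)\le\E\,\chi\bigl(2\phi(X_s-t_s)\bigr)
 \le4\,\E\,\varPsi(X_s-t_s)\le C\av\varPsi_{\x}.
\]
For every $s$ there is $s'$ with $t_st_{s'}\le0$. Consequently,
\[
 \varPsi(t_s)\le\chi\bigl(\phi(t_s)-\phi(t_{s'})\bigr)
 \le C\av\varPsi_{\x}+Cn^{-2}(G_s-G_{s'})^2.
\]
Combining this with (a) and \eqref{doubling} proves (b).
\end{proof}

\begin{lemma}\label{L:crude}
If $\x$ is real and $|z_{s,j}-x_{s,j}|\le1/q$ for all $s,j$, then $|\varLambda(\z)|\le2^{q-1}$ and
\begin{equation}\label{crude}
 |\cW(\z)|\le\exp\bigl(n^2(C-cH(\x))\bigr).
\end{equation}
Moreover, for each fixed $\kappa>0$ and all sufficiently large $M$,
\begin{equation}\label{integrable}
 \int_\cE\exp\bigl(-\kappa n^{2-q}\tr\varPsi(X)\bigr)\,dX<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{L:elementary}(d) gives the bound on $\varLambda$, as well as
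\[
 \re\av V_{\z}\ge\tfrac12\av\varPsi_{\x}-6,\qquad |G_s(\z)-G_s(\x)|\le n.
\]
The last inequality implies $\re\varGamma(\z)\ge\frac12\varGamma(\x)-Cn^2$. Since $|z_{s,j}-z_{s,l}|\le(1+|x_{s,j}|)(1+|x_{s,l}|)$, Lemma~\ref{L:elementary}(c) yields
\[
 |\varDelta(\z)|\le\exp\bigl(2n^2(\eta H(\x)+3q/\eta)\bigr).
\]
Taking a small constant $\eta$ and using Lemma~\ref{L:centre}(b), we obtain \eqref{crude}.

The same argument bounds the integrand on the right of Lemma~\ref{L:lift} for $h=\kappa\varPsi$, with constants depending on $\kappa$. By Lemma~\ref{L:elementary}(c), for fixed $a>0$ and large $M$,
\begin{equation}\label{decay}
 e^{-a\varPsi(x)}\le C_a(1+|x|)^{-2},
\end{equation}
where $C_a$ depends only on $a$. This proves \eqref{integrable}.
\end{proof}

The case $\kappa=1$ says that the characteristic function of $\varPi W$ is integrable. So $\varPi W$ has a continuous density, and \eqref{fourier} and \eqref{ratio} are valid.

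\section{A complex change of variables}\label{S:change}

Let $\sigma$ be the semicircle law on $[-2,2]$, with density $\sqrt{4-x^2}/(2\pi)$. For a complex parameter $g$, put
\[
 V_g(u):=\sum_{l\ge2}\frac{g^{l-2}u^l}{l},
\]
so that $V=V_{i\eps}$ for $|u|<1/\eps$. For a power series $f=\sum f_ax^a$ in one or several variables, let $\|f\|_\rho:=\sum|f_a|\rho^{|a|}$. The series of finite norm form a Banach algebra.

\subsection{Existence}

Given a power series $\theta$ of small norm, write $z(x):=x+\theta(x)$ and define
\begin{align*}
 K(x,y)&:=\log\frac{z(x)-z(y)}{x-y},\\
 J(x_1,\ldots,x_q)&:=V_g\bigl(z(x_1)+\cdots+z(x_q)\bigr)-\tfrac12(x_1+\cdots+x_q)^2.
\end{align*}

\begin{lemma}\label{L:transport}
Fix $\rho\ge8$. For $g$ near $0$ there is a series $\theta=\theta_g$, analytic in $g$ with respect to $\|\cdot\|_\rho$, such that the following hold.
\begin{itemize}\itemsep=0pt
\item[(a)] The function
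\begin{equation}\label{onebodyterm}
 x\mapsto2\int K(x,y)\,d\sigma(y)-\int J(x,y_2,\ldots,y_q)\,d\sigma(y_2)\cdots d\sigma(y_q)
\end{equation}
is constant.
\item[(b)] The series $\theta,K,J$ are analytic in $g$ with respect to $\|\cdot\|_{\rho/2}$. They vanish at $g=0$ and have real coefficients when $g$ is real.
\item[(c)] There is a real power series $F_q$, with positive radius of convergence, such that
\[
 q\int K\,d\sigma^{\otimes2}-\int J\,d\sigma^{\otimes q}=F_q(-g^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $Tf(x):=(f(x)-f(0))/x$ and $\theta^*(x,y):=(\theta(x)-\theta(y))/(x-y)$. Checking monomials gives, for $y\in[-2,2]$,
\[
 \|Tf\|_\rho\le\frac{\|f\|_\rho}{\rho},\qquad
 \|\theta^*(\cdot,y)\|_\rho\le\frac{\|\theta\|_\rho}{\rho-2},\qquad
 \|\theta^*\|_{\rho/2}\le\|\theta\|_\rho.
\]
Let $\varPhi(\theta,g)$ be the result of applying $T$ to the function \eqref{onebodyterm}. As $K=\log(1+\theta^*)$, the map $\varPhi$ is analytic near $(0,0)$ with respect to $\|\cdot\|_\rho$, and $\varPhi(0,0)=0$. Its derivative in $\theta$ at that point is
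\[
 \theta\mapsto-\Bigl(\theta+(q-1)\int\theta\,d\sigma\Bigr)+2T\int\theta^*(\cdot,y)\,d\sigma(y).
\]
The operator in parentheses has inverse $\theta\mapsto\theta-\frac{q-1}q\int\theta\,d\sigma$, of norm at most $2$. The other operator has norm at most $2/(\rho(\rho-2))\le1/24$. So the derivative is invertible, and the analytic implicit function theorem supplies a unique small solution $\theta_g$ of $\varPhi(\theta,g)=0$. This proves (a).

By uniqueness, $\theta_g$ has real coefficients for real $g$, and $\theta_{-g}(x)=-\theta_g(-x)$. The first fact and the bound on $\|\theta^*\|_{\rho/2}$ give (b). The second shows that the left side in (c) is even in $g$.
\end{proof}

\subsection{The coefficients of $F_q$}\label{S:coefficients}

Let $X_1,\ldots,X_q$ be independent with law $\sigma$, and put
\[
 U:=z(X_1)+\cdots+z(X_q),\qquad a_l:=\E\,z(X_1)^l,
\]
where $z=x+\theta_g$. For $\psi$ analytic near $[-2,2]$ and small $g$, we claim that
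\begin{equation}\label{loop}
 \E\,\frac{\psi(X_1)-\psi(X_2)}{z(X_1)-z(X_2)}=\E\bigl[\psi(X_1)V_g'(U)\bigr].
\end{equation}
To see this, differentiate \eqref{onebodyterm} in $x$, multiply by $k:=\psi/z'$, and integrate with respect to $\sigma$. After symmetrising the term containing $K$, we find that the difference of the two sides of \eqref{loop} is
\[
 \E\,\frac{k(X_1)-k(X_2)}{X_1-X_2}-\E\bigl[X_1k(X_1)\bigr].
\]
This vanishes, because the principal value of $2\int d\sigma(y)/(x-y)$ is $x$ on $(-2,2)$.

Taking $\psi=z^l$ in \eqref{loop} gives
\begin{equation}\label{recurrence}
 a_{l+1}+(q-1)a_la_1+\sum_{j\ge2}g^{j-1}\E\bigl[z(X_1)^lU^j\bigr]
 =\sum_{j=0}^{l-1}a_ja_{l-1-j}\qquad(l\ge0).
\end{equation}
The expectations here are polynomials in the moments, and $a_0=1$. So \eqref{recurrence} determines the moments successively, one power of $g$ at a time. We obtain
\begin{align*}
 a_1&=-g+O(g^5), & a_2&=1+(3-q)g^2+O(g^4),\\
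 a_3&=-4g+(3q-8)g^3+O(g^5), & a_4&=2+(19-4q)g^2+O(g^4),\\
 a_5&=-15g+O(g^3), & a_6&=5+O(g^2),
\end{align*}
and hence
\begin{align*}
 \E\,U^3&=-(3q^2+q)g+(2q^3-6q^2-q)g^3+O(g^5),\\
 \E\,U^4&=3q^2-q+(18q^2-3q)g^2+O(g^4),\\
 \E\,U^5&=-(15q^3+5q^2-5q)g+O(g^3),\\
 \E\,U^6&=15q^3-15q^2+5q+O(g^2).
\end{align*}
Now differentiate the identity in Lemma~\ref{L:transport}(c). The terms involving $\partial\theta_g/\partial g$ cancel, by \eqref{loop} with $\psi=\partial\theta_g/\partial g$. What remains is
\[
 \frac{d}{dg}F_q(-g^2)=-\sum_{l\ge3}\frac{l-2}l\,g^{l-3}\,\E\,U^l
 =-\frac{q(3q-5)}6\,g-\frac{q(10q^2-36q+27)}6\,g^3+O(g^5).
\]
Since $F_q(0)=0$, this gives \eqref{series}. It also shows that $F_q$ does not depend on $\rho$.

\section{Marginals of random states and the proof of Theorem~\ref{T:main}}\label{S:proof}

Call a continuous, piecewise smooth map $\gamma:\R\to\C$ \emph{admissible} if $|\gamma(x)-x|\le1/q$ and $|\gamma'(x)-1|\le1/2$. We apply $\gamma$ to arrays entrywise, and put
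\[
 w(\x):=\cW(\gamma(\x))\prod_{s,j}\gamma'(x_{s,j}).
\]
The function $\varLambda\cW$ is holomorphic where all $|\im z_{s,j}|<1$. By \eqref{crude} and \eqref{decay}, we may use the theorems of Cauchy and Fubini to move the variables onto $\gamma$ one at a time. Thus
\begin{equation}\label{deformed}
 \cI=\int_{\R^{q\times n}}\varLambda(\gamma(\x))\,w(\x)\,d\x.
\end{equation}
We split this integral using the box $\varOmega:=[-L,L]^{q\times n}$. The constant $L$ is chosen in Section~\ref{S:outside}, independently of $\gamma$. The contour is chosen afterwards, in Section~\ref{S:inside}.

\subsection{Preliminaries}

Let $\mathbb P$ be the probability measure with density $\cW_0/\cI_0$. Let $\mu_s$ be the empirical distribution of row $s$, and put $\nu_s:=\mu_s-\sigma$. For $L\ge2$, let $\bar x$ be the point of $[-L,L]$ nearest to $x$, and define
\[
 \xi_{s,a}:=n\int\Bigl(\frac{\bar x}{2L}\Bigr)^a d\nu_s(x)\quad(a\ge1),\qquad
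 Y:=\sum_{s=1}^q\sum_{a\ge1}|\xi_{s,a}|.
\]
Note that $|\xi_{s,a}|\le n$.

By the GUE we mean the distribution on $\Herm_n$ with density proportional to $e^{-n\tr A^2/2}$. We use the theorem of G\"otze and Tikhomirov~\cite{GT} that its expected empirical spectral distribution function is uniformly within $C/n$ of the distribution function of $\sigma$.

\begin{lemma}\label{L:gue}
If $L$ is a sufficiently large constant, then $\mathbb P(\varOmega)=1-O(e^{-n})$, and $\E\,e^{cY^2}\le C$ under $\mathbb P$.
\end{lemma}

\begin{proof}
The sum of the traces of $q$ independent GUE matrices is Gaussian with variance $q$. So, by \eqref{W0}, the density of $\mathbb P$ with respect to the law of their spectra is at most $\sqrt q$. It suffices to prove both statements for that law.

The first statement is the standard tail bound for the norm of a GUE matrix. For the second, the function $(\bar x/2L)^a$ has Lipschitz constant at most $a2^{-a}$ and total variation at most $2^{1-a}$. By the Hoffman--Wielandt inequality and Gaussian concentration (see~\cite[Section~2.3]{AGZ}), the variable $\xi_{s,a}-\E\,\xi_{s,a}$ has subgaussian norm $O(a2^{-a})$. Integration by parts and~\cite{GT} give $\E\,\xi_{s,a}=O(2^{-a})$. Summing over $s$ and $a$ shows that $Y$ has bounded subgaussian norm.
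\end{proof}

\subsection{The integral outside $\varOmega$}\label{S:outside}

\begin{lemma}\label{L:outside}
If $L$ is a sufficiently large constant, then for every admissible $\gamma$,
\[
 \int_{\R^{q\times n}\setminus\varOmega}|w|\le e^{-n}\int_\varOmega|w|+2e^{-2n^2}\cI_0.
\]
\end{lemma}

\begin{proof}
No constant in this proof depends on $L$ or $\gamma$. We will use twice that
\begin{equation}\label{logint}
 \int_{-1}^1\log|y-a|\,dy\ge-2\qquad(a\in\R).
\end{equation}
By \eqref{W0}, \eqref{logint} and Jensen's inequality on $[-1,1]^{q\times n}$, we have $\cI_0\ge e^{-Cn^2}$. Hence \eqref{crude} and \eqref{decay} show that, for a sufficiently large constant $B$,
\begin{equation}\label{largeH}
 \int_{H>B}|w|\le e^{n^2(C-cB/2)}\Bigl(\int_\R e^{-cn\varPsi(x)/2}\,dx\Bigr)^{qn}
 \le e^{-2n^2}\cI_0.
\end{equation}

Now suppose that $H(\x)\le B$, and write $x:=x_{1,1}$. For $y\in[-1,1]$, let $\x^y$ be obtained by replacing this entry by $y$. We compare the factors of $w(\x)$ and $w(\x^y)$.

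Let $S$ be the sum of independent uniformly random entries of rows $2,\ldots,q$. Then $\E\,\varPsi(S)\le C$ by \eqref{doubling}. Only a fraction $1/n$ of the terms of $\av V$ change, so Lemma~\ref{L:elementary}(a,d) gives
\begin{align*}
 n^2\re\bigl(\av V_{\gamma(\x)}-\av V_{\gamma(\x^y)}\bigr)
 &\ge n\,\E\bigl[\tfrac12\varPsi(x+S)-2\varPsi(y+S)-12\bigr]\\
 &\ge n\bigl(\tfrac14\varPsi(x)-C\bigr).
\end{align*}
By Lemma~\ref{L:elementary}(c,d), each $|G_s|$ is at most $Cn$ at both $\gamma(\x)$ and $\gamma(\x^y)$, and $G_1$ changes by at most $|\phi(x)|+C$. So $\varGamma$ changes by at most $Cn(|\phi(x)|+1)$.

Let $P(y):=\prod_{j\ge2}(y-x_{1,j})^2$. By admissibility, the factors of $|\varDelta(\gamma(\x^y))\gamma'(y)|$ that depend on $y$ have product within a factor $e^{Cn}$ of $P(y)$, and the same holds with $x$ in place of $y$. Lemma~\ref{L:elementary}(c) gives $P(x)\le e^{Cn(|\phi(x)|+1)}$, while \eqref{logint} and Jensen's inequality give $\int_{-1}^1P(y)\,dy\ge e^{-Cn}$.

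Combining these estimates, and absorbing $C|\phi(x)|$ by Lemma~\ref{L:elementary}(c), we obtain
\[
 |w(\x)|\le e^{n(C-\varPsi(x)/8)}\int_{-1}^1|w(\x^y)|\,dy.
\]
By \eqref{decay}, the integral of the first factor over $|x|>L$ is at most $e^{Cn}L^{-n}$. This is at most $e^{-n}/(2qn)$ for all $n\ge1$ if $L$ is large. The same argument applies to each of the $qn$ entries. Together with \eqref{largeH}, it yields
\[
 \int_{\R^{q\times n}\setminus\varOmega}|w|\le e^{-2n^2}\cI_0+\tfrac12e^{-n}\int_{\R^{q\times n}}|w|.
\]
The last integral is finite, so rearranging proves the lemma.
\end{proof}

\subsection{The integral inside $\varOmega$}\label{S:inside}

Fix $L\ge2$ satisfying Lemmas~\ref{L:gue} and~\ref{L:outside}. Apply Lemma~\ref{L:transport} with $\rho=4L$ and $g=i\eps$, and choose
\[
 \gamma(x):=x+\theta_g(\bar x).
\]
This map is admissible for large $M$, since $\|\theta_g\|_\rho=O(\eps)$. Write $F:=F_q(1/M)$.

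\begin{lemma}\label{L:inside}
We have $\int_\varOmega|w|=O(e^{n^2F}\cI_0)$ and
\[
 \re\int_\varOmega\varLambda(\gamma(\x))\,w(\x)\,d\x
 =\bigl(1+O(M^{-1}+e^{-n})\bigr)e^{n^2F}\cI_0.
\]
\end{lemma}

\begin{proof}
Let $\x\in\varOmega$. Since $K(x,x)=\log z'(x)$, the diagonal values of $K$ account for the Jacobian, and $w(\x)=\cW_0(\x)e^{f(\x)}$ with
\[
 f(\x)=n^2\Bigl(\sum_s\int K\,d\mu_s^{\otimes2}-\int J\,d\mu_1\cdots d\mu_q\Bigr)
 -\bigl(\varGamma(\gamma(\x))-\varGamma_0(\x)\bigr).
\]
We claim that $h:=f-n^2F$ satisfies
\begin{equation}\label{hbound}
 |h|\le C\eps Y^2,\qquad|\re h|\le C\eps^2Y^2.
\end{equation}

Substitute $\mu_s=\sigma+\nu_s$ in the integrals. The terms containing no $\nu_s$ sum to $n^2F$. The terms containing exactly one cancel, by Lemma~\ref{L:transport}(a), because $K$ and $J$ are symmetric and $\nu_s$ has total mass zero.

In each remaining term, expand $K$ or $J$ in monomials of the variables divided by $2L$. Integrating a power of one such variable against $\sigma$ gives a real number of modulus at most $1$. Integrating it against $\nu_s$ gives $0$ or $\xi_{s,a}/n$, which is real and of modulus at most $\min\{1,Y/n\}$. There are at least two factors of the second kind. So, including the factor $n^2$, each monomial contributes its coefficient times a real number of modulus at most $Y^2$. By Lemma~\ref{L:transport}(b), the moduli of the coefficients sum to $O(\eps)$. The moduli of their real parts sum to $O(\eps^2)$, since the terms linear in $g=i\eps$ are purely imaginary.

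It remains to treat $\varGamma$. We can write
\[
 \phi(z(x))=g^{-1}\arcsin(gz(x))=x+\beta(x),
\]
where $\beta$ also has the properties in Lemma~\ref{L:transport}(b). Then
\[
 \varGamma(\gamma(\x))-\varGamma_0(\x)=\frac1{2q}\sum_{s<s'}\bigl(2u_{ss'}v_{ss'}+v_{ss'}^2\bigr),
\]
with $u_{ss'}:=n\int x\,d(\nu_s-\nu_{s'})$ and $v_{ss'}:=n\int\beta\,d(\nu_s-\nu_{s'})$. Here $u_{ss'}$ is real and $O(Y)$, while $v_{ss'}=O(\eps Y)$ and $\re v_{ss'}=O(\eps^2Y)$. This proves \eqref{hbound}.

On $\varOmega$ we also have $\varLambda(\gamma(\x))=1+O(\eps^2)$. Using $|e^h-1-h|\le|h|^2e^{|h|}$, we conclude that
\[
 |e^h|\le e^{C\eps Y^2},\qquad
 \re\bigl(\varLambda(\gamma(\x))e^h\bigr)=1+O\bigl(\eps^2(1+Y^4)e^{C\eps Y^2}\bigr).
\]
Integrate over $\varOmega$ with respect to $\mathbb P$ and apply Lemma~\ref{L:gue}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

The density is continuous by Lemma~\ref{L:crude}, and the series $F_q$ has the stated form by Section~\ref{S:change}. The number $\cI=R_q(n,m)\cI_0$ is real, so we may take real parts in \eqref{deformed}. Lemma~\ref{L:inside} gives the contribution of $\varOmega$. For large $M$ we have $|F|\le1$, and $\varLambda$ is bounded on the contour. So Lemmas~\ref{L:outside} and~\ref{L:inside} show that the rest of the integral is $O(e^{-n}e^{n^2F}\cI_0)$. The theorem now follows from \eqref{ratio}.\qed

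\section{Unital channels and invariants of tensors}\label{S:applications}

Both applications use the asymptotics of the Barnes function,
\begin{equation}\label{barnes}
 \prod_{j=0}^{N-1}j!=(2\pi)^{N/2}N^{N^2/2-1/12}
 \exp\bigl(-\tfrac34N^2+\zeta'(-1)+O(N^{-2})\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{T:volume}}

Take $q=2$ and $m=N:=n^2$. The Wishart matrix $W$ then has density
\[
 e^{-\tr W}\Big/\Bigl((2\pi)^{N(N-1)/2}\prod_{j<N}j!\Bigr)
\]
on the positive-semidefinite cone of $\Herm_N$. The part of this cone where $\varPi W=NI$ is $n^3\cB_n$, and on it $\tr W=N^2$. Integrating over the fibres of $\varPi$ gives a density for $\varPi W$ that is continuous near $NI$. Therefore
\[
 \vol(\cB_n)=R_2(n,N)\,(2\pi N)^{-N+1/2}(2\pi)^{N(N-1)/2}
 N^{-3(N-1)^2/2}e^{N^2}\prod_{j<N}j!.
\]
Theorem~\ref{T:main} gives $R_2(n,N)=\exp(\frac16+O(n^{-2}))$. After substituting \eqref{barnes}, the exponent of $2\pi$ is $(N-1)^2/2$ and the exponent of $N$ is $-(N-1)^2-\frac1{12}$. This is the required formula.\qed

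\subsection{Proof of Corollary~\ref{C:kron}}

Let $\Inv(k)$ be the dimension of the space of $SL_n^q$-invariant homogeneous polynomials of degree $kn$ on $(\C^n)^{\otimes q}\otimes\C^m$. That such multiplicities are governed by the density of the marginals is a standard principle; see~\cite{CDKW}. We prove the pointwise form that we need.

\begin{lemma}\label{L:invariants}
Fix $n,m$ with $M$ sufficiently large, and put $N:=mn^q$ and $\lambda:=kn/N$. As $k\to\infty$,
\[
 \Inv(k)\sim R_q(n,m)\,
 \frac{e^N\lambda^{N-D}\bigl(\prod_{j<n}j!\bigr)^q}
 {(2\pi)^{(q(n-1)+1)/2}\,m^{D/2}\,n^{q(q-1)(n^2-1)/2}}.
\]
\end{lemma}

\begin{proof}
Let $\cG$ be the group of matrices $U=U_1\otimes\cdots\otimes U_q$ with $U_s\in U(n)$. Its Lie algebra is $i\cE$. The Molien--Weyl formula, evaluated at $\lambda/(1+\lambda)$, gives
\begin{equation}\label{molien}
 \Inv(k)=\frac{(1+\lambda)^{N+kn}}{\lambda^{kn}\vol(\cG)}
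 \int_\cG\det\bigl(I-\lambda(U-I)\bigr)^{-m}\prod_s(\det U_s)^{-k}\,dU.
\end{equation}
Put $U=\exp(i\eps X/\lambda)$ with $X\in\cE$. As $k\to\infty$, the integrand converges to $\exp(-n^{2-q}\tr V(X))$, uniformly for bounded $X$.

To bound the remaining part, write the eigenvalues of an arbitrary $U_s$ as $\exp(i\eps x_{s,j}/\lambda)$. Let $\ell:=2\pi\lambda/\eps$ and $d(u):=\varPsi(\dist(u,\ell\mathbb Z))$. This function is even and satisfies \eqref{doubling}. From
\[
 |1-\lambda(e^{i\alpha}-1)|^2=1+4\lambda(1+\lambda)\sin^2(\alpha/2)
\]
we see that the integrand has modulus at most $\exp(-4\pi^{-2}n^2\av d_{\x})$. Subtract from the rows the vector $t$ of Lemma~\ref{L:centre}(a), and reduce all entries modulo $\ell$ into $[-\ell/2,\ell/2]$. Neither step changes $U$ or $\av d_{\x}$, and afterwards $\av\varPsi_{\x}\le CH(\x)\le C\av d_{\x}$.

Thus every $U\in\cG$ can be written as $\exp(i\eps X/\lambda)$ in such a way that the integrand has modulus at most $\exp(-cn^{2-q}\tr\varPsi(X))$. This majorant is integrable by \eqref{integrable}, and the exponential map of $\cG$ has Jacobian at most $1$. It follows from \eqref{fourier} that the integral in \eqref{molien} is asymptotic to
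\[
 (\eps/\lambda)^D\int_\cE e^{-n^{2-q}\tr V(X)}\,dX=\lambda^{-D}(2\pi/m)^{D/2}R_q(n,m).
\]

Finally, $(1+\lambda)^{N+kn}\lambda^{-kn}\sim(e\lambda)^N$. The group $U(1)\times SU(n)^q$ covers $\cG$ exactly $n^q$ times, and its factors are orthogonal. The circle has length $2\pi n^{q/2}$, and the inner product on each $SU(n)$ is multiplied by $n^{q-1}$. Since $\vol(SU(n))=\sqrt n\,(2\pi)^{(n^2+n-2)/2}/\prod_{j<n}j!$, we get
\[
 \vol(\cG)=2\pi\biggl(\frac{n^{(q-1)(n^2-1)/2}(2\pi)^{(n^2+n-2)/2}}{\prod_{j<n}j!}\biggr)^q.
\]
Substituting in \eqref{molien} proves the lemma.
\end{proof}

For $q=3$ and $m=1$ we have $\Inv(k)=\Kr(n,k)$, $M=n$, $\lambda=k/n^2$ and $N-D=n^3-3n^2+2$. Theorem~\ref{T:main} gives
\[
 R_3(n,1)=\exp\bigl(n-\tfrac98+O(n^{-1})\bigr).
\]
Corollary~\ref{C:kron} follows from Lemma~\ref{L:invariants} and \eqref{barnes}.\qed

\end{document}
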